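\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}

\title[A short solution of the $\Ext^2$-problem]{A short solution of the $\Ext^2$-problem\\ for Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B25, 46M18}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cabello S\'anchez, Castillo, Corr\^ea, Ferenczi and Garc\'ia that the Kalton--Peck sequence, spliced with its chunked version, is nonzero in $\Ext^2(\ell_2,\ell_2)$. The proof consists of a diagram chase with two commuting difference operators and a telescoping sum. With $n$ operators it gives $\Ext^n(\ell_2,\ell_2)\neq0$ for Banach spaces and $\Ext^n(\ell_1,\K)\neq0$ for quasi Banach spaces, for every $n\geq2$.
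\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following result of Cabello S\'anchez, Castillo, Corr\^ea, Ferenczi and Garc\'ia \cite[Theorem 4.6]{ext2}: there is a nontrivial exact sequence
\begin{equation}\label{eq:main}
0\To\ell_2\To\widetilde Z_2\To Z_2\To\ell_2\To0,
\end{equation}
in which $Z_2$ is the Kalton--Peck space and $\widetilde Z_2$ is a vector-valued version of it. A proof of nontriviality has two things to do:
\begin{itemize}
\item[(a)] Draw a usable consequence from the assumption that \eqref{eq:main} is trivial.
\item[(b)] Show that this consequence is false.
\end{itemize}
In \cite{ext2}, step (a) goes through three successive splitting criteria, which use push-outs, pull-backs and extensions of quasilinear maps to produce a nonlinear witness of triviality. In step (b) the witness is modified so that it preserves supports, is estimated by induction along a dyadic tree, and is then tested on two systems of partitions.

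We replace (a) by an invariant that can be read off any four-term sequence. Consider vectors that look like $2^r\times2^s$ matrices of signs. Such a matrix can be halved horizontally or vertically, and the two operations commute. This gives two commuting difference operators $\partial_1,\partial_2$, and a diagram chase attaches to each sequence a function, defined modulo the ranges of $\partial_1$ and $\partial_2$. The maps that define $Z_2$ and $\widetilde Z_2$ act on our matrices as multiples of $r+s$ and of $r$, so the invariant of \eqref{eq:main} takes a few lines to compute. Step (b) becomes a telescoping sum of scalars.

Section~\ref{sec:pre} recalls the definitions. Sections~\ref{sec:crit} and~\ref{sec:counter} carry out (a) and (b), and contain the whole proof. It applies to all the partitions allowed in \cite{ext2} and to both scalar fields, and its only tool is the open mapping theorem. Section~\ref{sec:appl}, which the main proof does not need, repeats the argument with $n$ operators to show, for all $n\geq2$, that:
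\begin{itemize}
\item $\Ext^n(\ell_p,\ell_p)\neq0$ for $1\leq p<\infty$, even in the category of Banach spaces if $p>1$. In particular, Hilbert space has infinite projective and injective dimension, which answers \cite[Problem 1]{dim}.
\item $\Ext^n(\ell_1,\K)\neq0$ in the category of quasi Banach spaces.
\end{itemize}
For $n=2$ both statements are in \cite[Section 5]{ext2}. We know of no earlier proof for $n\geq3$.

That $\Ext^1(\ell_2,\ell_2)\neq0$ was proved by Enflo, Lindenstrauss and Pisier \cite{elp}, and again by Kalton and Peck \cite{kp}. The question for $\Ext^2$ was raised in \cite{cck} and taken up in \cite{cg} before being settled in \cite{ext2}. We owe to \cite{ext2} the example itself, and also the ideas of halving a grid in two directions, of averaging over signs, and of playing $k^2$ against $k$. Our chase is the usual iterated connecting map of homological algebra, applied to a Koszul complex \cite[Sections 1.3 and 4.5]{weibel}. The final count is the familiar F\o lner argument showing that a nonzero constant on $\mathbb Z^2$ is not the divergence of a bounded field; compare \cite{bw}. What we add is the observation that these devices detect the Yoneda class directly.

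\section{Preliminaries}\label{sec:pre}

The ground field $\K$ is $\mathbb R$ or $\mathbb C$, and operators are linear and bounded. We write $\ell_p^0$ for the finitely supported vectors of $\ell_p$, and $\langle x,y\rangle=\sum_mx(m)y(m)$.

\subsection{Homology}
Let $\mathscr E$ and $\mathscr F$ be exact sequences of quasi Banach spaces with the same ends. A morphism $\mathscr E\to\mathscr F$ is a commutative diagram of operators
$$
\begin{CD}
0@>>>Y@>>>E_1@>>>E_2@>>>X@>>>0\\
@. @| @VV{u_1}V @VV{u_2}V @| @.\\
0@>>>Y@>>>F_1@>>>F_2@>>>X@>>>0
\end{CD}
$$
We write $\mathscr E\sim\mathscr F$ if the two sequences are joined by a finite chain of morphisms, pointing in either direction. The classes form $\Ext^2(X,Y)$, whose zero is the class of
\begin{equation}\label{eq:zero}
0\To Y\xrightarrow{\ \mathbf I\ }Y\xrightarrow{\ 0\ }X\xrightarrow{\ \mathbf I\ }X\To0.
\end{equation}
Sequences with $n\geq2$ middle terms give $\Ext^n(X,Y)$ in the same way, with zero spaces inserted in the middle of \eqref{eq:zero}. If only Banach spaces are allowed, we write $\Ext^n_{\mathsf B}(X,Y)$. A sequence of Banach spaces that is nonzero in $\Ext^n$ is a fortiori nonzero in $\Ext^n_{\mathsf B}$.

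\subsection{Quasilinear maps}\label{sec:quasi}
Let $1\leq p<\infty$ and let $Y$ be a Banach space. A homogeneous map $\Phi:\ell_p^0\to Y$ is quasilinear if
$\|\Phi(x+y)-\Phi x-\Phi y\|\leq Q(\|x\|+\|y\|)$ for some constant $Q$. As in \cite{kp}, the completion $Z(\Phi)$ of $Y\times\ell_p^0$ under the quasinorm
$$\|(y,x)\|=\|y-\Phi x\|+\|x\|$$
fits in an exact sequence $0\to Y\to Z(\Phi)\to\ell_p\to0$, with maps $y\mapsto(y,0)$ and $(y,x)\mapsto x$. Note that $\|(\Phi x,x)\|=\|x\|$.

If $Y=\ell_p$ and $1<p<\infty$, then $Z(\Phi)$ is isomorphic to a Banach space, by a theorem of Kalton \cite{kalton}. This fact serves only to place the examples in the category of Banach spaces.

\subsection{The Kalton--Peck map and its chunked version}
Let $(A_i)$ be a partition of $\N$. For $x\in\ell_p^0$ put $x_i=x1_{A_i}$ and
\begin{equation}\label{eq:chunk}
\widetilde\Omega(x)=\sum_ix_i\log\frac{\|x\|}{\|x_i\|},
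\end{equation}
omitting the terms with $x_i=0$. The partition into singletons gives the Kalton--Peck map $\Omega(x)=x\log(\|x\|/|x|)$. These homogeneous maps are known to be quasilinear \cite{kp,ext2}. For completeness we include the classical argument.

\begin{lemma}\label{lem:quasi}
For every partition and $1\leq p<\infty$, the map $\widetilde\Omega:\ell_p^0\to\ell_p$ is quasilinear.
\end{lemma}

\begin{proof}
Put $F(x)=-x\log\|x\|$ and $F(0)=0$. If $\lambda=\|x\|+\|y\|$, then
$$F(x+y)-F(x)-F(y)=(x+y)\log\frac{\lambda}{\|x+y\|}-x\log\frac{\lambda}{\|x\|}-y\log\frac{\lambda}{\|y\|}$$
has norm at most $3\lambda$, since $0\leq t\log(\lambda/t)\leq\lambda$ for $0<t\leq\lambda$. Now $\widetilde\Omega(x)=\sum_iF(x_i)-F(x)$, and $F(x_i)$ is supported in $A_i$. So Minkowski's inequality gives quasilinearity with $Q=6$.
\end{proof}

Until Section~\ref{sec:appl} we take $p=2$ and keep $(A_i)$ fixed. Set $Z_2=Z(\Omega)$ and $\widetilde Z_2=Z(\widetilde\Omega)$. Splicing their short exact sequences gives \eqref{eq:main}, which is denoted by $\widetilde\Omega\,\Omega$. Its three maps are, from left to right,
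$$a(y)=(y,0),\qquad b(y,x)=(x,0),\qquad q(y,x)=x.$$

\section{A splitting criterion}\label{sec:crit}

Call $x\in\ell_2^0$ a \emph{tile of shape $(r,s)$}, where $r,s\geq0$, if its coordinates are $0$ or $\pm1$ and its support meets exactly $2^r$ of the sets $A_i$, each in exactly $2^s$ points. We view $x$ as a $2^r\times2^s$ matrix of signs. Its rows are the nonempty sets $A_i\cap\supp x$, listed by increasing $i$, and each row is written in the order of $\N$.

If $r\geq1$, then $x=x^\uparrow+x^\downarrow$ is the sum of its upper and lower halves, which are tiles of shape $(r-1,s)$. If $s\geq1$, then $x=x^\leftarrow+x^\rightarrow$ is the sum of its left and right halves, which are tiles of shape $(r,s-1)$.

For a quasi Banach space $X$, let $\B(X)$ be the vector space of all maps $f$ from the set of tiles to $X$ such that $\|f(x)\|\leq C\|x\|$ for some constant $C$. Define linear maps $\partial_1,\partial_2:\B(X)\to\B(X)$ by
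\begin{align*}
\partial_1f(x)&=f(x)-f(x^\uparrow)-f(x^\downarrow)&&\text{if }r\geq1,&\partial_1f(x)&=0\quad\text{if }r=0,\\
\partial_2f(x)&=f(x)-f(x^\leftarrow)-f(x^\rightarrow)&&\text{if }s\geq1,&\partial_2f(x)&=0\quad\text{if }s=0.
\end{align*}
Operators act on these spaces by composition, and this action commutes with $\partial_1$ and $\partial_2$. We need three more facts.
\begin{itemize}
\item[(i)] The inclusion $\iota(x)=x$ belongs to $\B(\ell_2)$, and $\partial_1\iota=\partial_2\iota=0$.
\item[(ii)] $\partial_1\partial_2=\partial_2\partial_1$. Indeed, if $r,s\geq1$, both $\partial_1\partial_2f(x)$ and $\partial_2\partial_1f(x)$ equal $f(x)$, minus the values of $f$ at the four halves of $x$, plus its values at the four quarters. Otherwise both are zero.
\item[(iii)] If $X\xrightarrow{u}X'\xrightarrow{v}X''$ is exact, then so is $\B(X)\to\B(X')\to\B(X'')$. Indeed, by the open mapping theorem, there is a constant $C$ such that every $x'\in\ker v$ has a preimage under $u$ of quasinorm at most $C\|x'\|$.
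\end{itemize}

Now consider any exact sequence of quasi Banach spaces
\begin{equation}\tag{$\mathscr E$}
0\To Y\xrightarrow{\ a\ }E_1\xrightarrow{\ b\ }E_2\xrightarrow{\ q\ }\ell_2\To0.
\end{equation}
A \emph{chase} in $\mathscr E$ consists of $g\in\B(E_2)$, $h_1,h_2\in\B(E_1)$ and $w\in\B(Y)$ such that
$$qg=\iota,\qquad bh_1=\partial_1g,\qquad bh_2=\partial_2g,\qquad aw=\partial_1h_2-\partial_2h_1.$$

\begin{lemma}\label{lem:crit}
If $\mathscr E\sim0$, then $w\in\partial_1\B(Y)+\partial_2\B(Y)$ for every chase in $\mathscr E$.
\end{lemma}

\begin{proof}
Every exact sequence has a chase. By (iii) we can choose first $g$, then $h_j$ because $q\partial_jg=\partial_j\iota=0$, and then $w$ because $b(\partial_1h_2-\partial_2h_1)=(\partial_1\partial_2-\partial_2\partial_1)g=0$.

Let $(g',h_1',h_2',w')$ be a second chase in the same sequence. By (iii), $g'-g=be$ for some $e\in\B(E_1)$, and then $h_j'-h_j-\partial_je=af_j$ for some $f_j\in\B(Y)$. By (ii) and the injectivity of $a$,
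$$w'-w=\partial_1f_2-\partial_2f_1.$$
So the class of $w$ modulo $\partial_1\B(Y)+\partial_2\B(Y)$ depends only on the sequence.

A morphism $\mathscr E\to\mathscr F$ turns a chase in $\mathscr E$ into the chase $(u_2g,u_1h_1,u_1h_2,w)$ in $\mathscr F$, with the same $w$. Hence equivalent sequences give the same class. For \eqref{eq:zero} that class is zero, since $(\iota,0,0,0)$ is a chase.
\end{proof}

\section{The counterexample}\label{sec:counter}

The hypothesis on the partition in \cite[Theorem 4.6]{ext2} is the following:
\begin{equation}\tag{$*$}
\text{for every $n$, at least $n$ of the sets $A_i$ have at least $n$ elements.}
\end{equation}
It holds, for instance, if $|A_i|=i$. It says precisely that there are tiles of every shape.

\begin{lemma}\label{lem:sum}
Assume $(*)$. There are no $f_1,f_2\in\B(\ell_2)$ such that
$\partial_1f_1(x)+\partial_2f_2(x)=x$ for all tiles $x$ of shape $(r,s)$ with $r,s\geq1$.
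\end{lemma}

\begin{proof}
Suppose there are, with $\|f_j(x)\|\leq C\|x\|$. Fix $k\geq1$ and let $G$ be the support of a tile of shape $(k,k)$. For $0\leq r,s\leq k$, let $\mathcal R(r,s)$ be the partition of the array $G$ into blocks of $2^r$ consecutive rows by $2^s$ consecutive columns. Let $\eps$ be a vector of independent, uniformly distributed signs on $G$, zero elsewhere, and put
\begin{equation}\label{eq:t}
t_j(r,s)=\frac1{|G|}\sum_{R\in\mathcal R(r,s)}\E\,\langle f_j(\eps1_R),\eps\rangle.
\end{equation}
The signs outside $R$ have mean zero and are independent of $f_j(\eps1_R)$. Therefore
$$\big|\E\langle f_j(\eps1_R),\eps\rangle\big|=\big|\E\langle f_j(\eps1_R),\eps1_R\rangle\big|\leq C|R|,$$
and so $|t_j(r,s)|\leq C$.

For $1\leq r,s\leq k$, evaluate the assumed identity at $x=\eps1_R$, pair it with $\eps$, take expectations, and sum over $R\in\mathcal R(r,s)$. The upper and lower halves of these blocks make up $\mathcal R(r-1,s)$, and their left and right halves make up $\mathcal R(r,s-1)$. Since $\langle\eps1_R,\eps\rangle=|R|$, we obtain
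$$\big(t_1(r,s)-t_1(r-1,s)\big)+\big(t_2(r,s)-t_2(r,s-1)\big)=1.$$
Summed over $1\leq r,s\leq k$, the left side telescopes and gives $k^2\leq4Ck$. This is false for large $k$.
\end{proof}

\begin{theorem}\label{th:main}
If the partition $(A_i)$ satisfies $(*)$, then $\widetilde\Omega\,\Omega\nsim0$. In particular, $\Ext^2(\ell_2,\ell_2)\neq0$.
\end{theorem}

\begin{proof}
Put $c=\log\sqrt2$. A tile $x$ of shape $(r,s)$ has norm $2^{(r+s)/2}$, and its nonzero chunks $x_i$ have norm $2^{s/2}$. Hence $\Omega x=c(r+s)x$ and $\widetilde\Omega x=crx$, so the formulas
$$g(x)=\big(c(r+s)x,\,x\big),\qquad h(x)=(crx,\,x)$$
define $g\in\B(Z_2)$ and $h\in\B(\widetilde Z_2)$, with $qg=\iota$. Let $\chi_1$ and $\chi_2$ be the indicator functions of the sets of tiles with $r\geq1$ and with $s\geq1$, respectively. Halving lowers $r$ or $s$ by one, so
$$\partial_jg(x)=\chi_j(x)\,(cx,0),\qquad\partial_1h(x)=\chi_1(x)\,(cx,0),\qquad\partial_2h=0.$$
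Thus $h_j=c\chi_jh$ satisfies $bh_j=\partial_jg$. Since $\partial_1$ commutes with multiplication by $\chi_2$, and $\partial_2$ with multiplication by $\chi_1$,
$$\partial_1h_2-\partial_2h_1=c\chi_2\,\partial_1h-c\chi_1\,\partial_2h=a(c^2\chi_1\chi_2\,\iota).$$
We have found a chase with $w=c^2\chi_1\chi_2\,\iota$. By Lemma~\ref{lem:sum}, $w\notin\partial_1\B(\ell_2)+\partial_2\B(\ell_2)$. By Lemma~\ref{lem:crit}, $\widetilde\Omega\,\Omega\nsim0$.
\end{proof}

As $Z_2$ and $\widetilde Z_2$ are isomorphic to Banach spaces, we also have:

\begin{cor}
$\Ext^2_{\mathsf B}(\ell_2,\ell_2)\neq0$.
\end{cor}

\section{Further applications}\label{sec:appl}

\subsection{On $\Ext^n(\ell_p,\ell_p)$}
To obtain longer sequences, we replace matrices by $n$-dimensional arrays.

\begin{theorem}\label{th:n}
Let $n\geq2$. Then $\Ext^n(\ell_p,\ell_p)\neq0$ for $1\leq p<\infty$, and $\Ext^n_{\mathsf B}(\ell_p,\ell_p)\neq0$ for $1<p<\infty$.
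\end{theorem}

\begin{proof}
Regard $\ell_p$ as $\ell_p(\N^n)$. A tile of shape $r=(r_1,\dots,r_n)$ is now a vector with entries $\pm1$ on a box $I_1\times\dots\times I_n$, where $|I_j|=2^{r_j}$, and zero elsewhere. Define $\B(X)$ and $\iota$ as before, using the norm of $\ell_p$. Define $\partial_j$ by cutting $I_j$ into its first and second halves, with $\partial_jf(x)=0$ if $r_j=0$, and let $\chi_j$ be the indicator of $r_j\geq1$. Facts (i)--(iii) hold as before, and $\partial_i$ commutes with multiplication by $\chi_j$ for $i\neq j$.

\smallskip
\emph{The criterion.} Let $e_1,\dots,e_n$ be the unit vectors of $\K^n$, and form the Koszul complex
$$K^m(X)=\B(X)\otimes\Lambda^m\K^n,\qquad d(f\otimes\omega)=\sum_j\partial_jf\otimes(e_j\wedge\omega).$$
By (ii) we have $d^2=0$, and by (iii) each $K^m$ preserves exactness. A chase in an exact sequence
\begin{equation}\label{eq:long}
0\To Y=F_n\xrightarrow{\ b\ }F_{n-1}\xrightarrow{\ b\ }\cdots\xrightarrow{\ b\ }F_0\xrightarrow{\ q\ }\ell_p\To0
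\end{equation}
is a family $g_m\in K^m(F_m)$, $0\leq m\leq n$, with $qg_0=\iota$ and $bg_{m+1}=dg_m$. Chases exist because $d\iota=0$ and $d^2=0$.

Let $(\gamma_m)$ be the difference of two chases, and put $f_{-1}=0$. Inductively we find $f_m\in K^m(F_{m+1})$, for $0\leq m<n$, with $\gamma_m=bf_m+df_{m-1}$. Indeed, $q\gamma_0=0$, and at each step
$$b(\gamma_{m+1}-df_m)=d(\gamma_m-bf_m)=0.$$
The last $b$ is injective, so $\gamma_n=df_{n-1}$. Write $g_n=w\otimes e_n\wedge\dots\wedge e_1$. We have shown that the class of $w$ modulo $\sum_j\partial_j\B(Y)$ does not depend on the chase. As in Lemma~\ref{lem:crit}, this class is preserved by morphisms and vanishes for the trivial sequence.

\smallskip
\emph{The example.} Let $\Phi_j$ be the map \eqref{eq:chunk} for the partition of $\N^n$ according to the value of the $j$-th coordinate. Splicing gives a sequence \eqref{eq:long} with $Y=\ell_p$ and $F_m=Z(\Phi_{m+1})$ for $m<n$. If $p>1$, all its terms are isomorphic to Banach spaces. On tiles, $\Phi_jx=cr_jx$ with $c=(\log2)/p$. So $h_j(x)=(cr_jx,x)$ defines an element of $\B(Z(\Phi_j))$, with
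$$\partial_jh_j(x)=\chi_j(x)\,(cx,0),\qquad\partial_ih_j=0\quad(i\neq j).$$
Put $h_{n+1}=\iota$ and
$$g_m=c^m\chi_1\cdots\chi_m\,h_{m+1}\otimes e_m\wedge\dots\wedge e_1\qquad(0\leq m\leq n).$$
For $m<n$, the terms of $dg_m$ with $j\leq m$ vanish in the exterior algebra, and those with $j>m+1$ vanish because $\partial_jh_{m+1}=0$. The remaining term is $bg_{m+1}$. So this is a chase, with $w=c^n\chi_1\cdots\chi_n\,\iota$.

\smallskip
\emph{The telescoping sum.} If the sequence were trivial, there would be $f_j\in\B(\ell_p)$, say with $\|f_j(x)\|\leq C\|x\|$, such that $\sum_j\partial_jf_j(x)=x$ whenever all $r_j\geq1$. Take $G=\{1,\dots,2^k\}^n$. Define $t_j(r)$ by \eqref{eq:t}, using the partition of $G$ into products of intervals of lengths $2^{r_1},\dots,2^{r_n}$. Independence and H\"older's inequality give $|t_j(r)|\leq C$, and as before
\begin{equation}\label{eq:div}
\sum_{j=1}^n\big(t_j(r)-t_j(r-e_j)\big)=1\qquad(r\in\{1,\dots,k\}^n).
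\end{equation}
Summing over $r$ gives $k^n\leq2nCk^{n-1}$, which is false for large $k$.
\end{proof}

Following Wodzicki (see \cite[Section 5]{dim}), the projective dimension of a Banach space $X$ is the least $n$ with $\Ext_{\mathsf B}^{n+1}(X,\cdot)=0$, and its injective dimension is the least $n$ with $\Ext_{\mathsf B}^{n+1}(\cdot,X)=0$. Theorem~\ref{th:n} gives at once:

\begin{cor}
For $1<p<\infty$, the projective and injective dimensions of $\ell_p$ are infinite.
\end{cor}

\subsection{On $\Ext^n(\ell_1,\K)$}
That $\Ext^1(\ell_1,\K)\neq0$ is classical \cite{kalton,ribe}. The case $n=2$ is obtained in \cite[Section 5.7]{ext2} by means of the Kalton--Roberts theorem that $\Ext^1(c_0,\K)=0$. The present method does not need that theorem.

\begin{proposition}
$\Ext^n(\ell_1,\K)\neq0$ for every $n\geq2$.
\end{proposition}

\begin{proof}
Let $p=1$ in the preceding proof, and let $\sigma:\ell_1\to\K$ be the sum functional. Replace $F_n$ by $\K$ and $F_{n-1}$ by $Z(\sigma\Phi_n)$. Accordingly, take $h_n(x)=(cr_n\sigma(x),x)$ and $h_{n+1}=\sigma\iota$. The same formula for $g_m$ gives a chase with $w=c^n\chi_1\cdots\chi_n\,\sigma\iota$.

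If the sequence were trivial, there would be $f_j\in\B(\K)$, with $|f_j(x)|\leq C\|x\|_1$, such that $\sum_j\partial_jf_j(x)=\sigma(x)$ whenever all $r_j\geq1$. Put $t_j(r)=|G|^{-1}\sum_Rf_j(1_R)$, with the same partitions of $G$. Since $\|1_R\|_1=\sigma(1_R)=|R|$, we get $|t_j(r)|\leq C$ and \eqref{eq:div}, and hence the same contradiction.
\end{proof}

\end{document}
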